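\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title[A Short Proof of the Marcu--Fredenhagen Transition]
{A Short Proof of the Marcu--Fredenhagen Transition in the Potts Lattice Higgs Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eldridge, Forsstr\"om, and Schweinhart coupled the Potts lattice Higgs model to a
percolation of edges and plaquettes, and deduced that its Marcu--Fredenhagen ratio
has a phase transition. We give a short, self-contained proof of these results.
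All three regimes of the transition follow from one elementary inequality for
non-negative weights on finite sets. The proof uses no correlation inequality,
exact sequence, sharpness theorem, or cluster expansion. It applies to every
integer $q\geq 2$ and gives explicit thresholds.
\end{abstract}
\maketitle

\section{Introduction}

The Potts lattice Higgs model describes a $\Z_q$-valued gauge field interacting with
matter. For $q=2$ it goes back to Wegner~\cite{W71}, and the phase diagram of such
models was studied by Fradkin and Shenker~\cite{FS79}. In the presence of matter,
Wilson loops always obey a perimeter law, so they do not separate the phases. The
Marcu--Fredenhagen ratio~\cite{FM83} instead compares a large loop with its two
halves. It should tend to zero in the free phase and stay positive in the
confinement and Higgs phases.

Forsstr\"om~\cite{F24} confirmed this in part of each phase for $q=2$, using three
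cluster expansions. Eldridge, Forsstr\"om, and Schweinhart~\cite{EFS26} treated all
prime $q$ by means of \emph{coupled plaquette percolation} (CPP), which extends the
representations of~\cite{FK72,ES88,HS16,DS25}. They obtain positive association and
a switching identity from Mayer--Vietoris sequences. In the free phase they then use
stochastic domination, a perimeter law from~\cite{DS25}, and sharpness for the random
cluster model. Each of the other two phases requires its own analysis of the CPP
conditioned on a rare topological event.

In this paper we give a shorter proof of their theorem. The main change is to sum
out one of the two percolations before switching. What remains is a non-negative
weight that visibly factors over connected components, so a single lemma covers both
the confinement and the Higgs phase. That lemma rests on a deletion inequality, which
also yields the perimeter law needed in the free phase. The only outside facts we
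use are the basic properties of characters of finite abelian groups.

Several ideas are borrowed. The CPP is due to~\cite{EFS26}. From that paper we also
take the comparison of a connection probability with a perimeter law, and the use of
an isoperimetric inequality to make the confinement threshold independent of the
matter coupling. Exchanging clusters between two copies of a system appears
in~\cite{B93,BS94}, in~\cite{AC22} for gauge theories, and in~\cite{EFS26} for the
present ratio; a related coupling is used for the group $U(1)$ in~\cite{F26}. Our
deletion inequality is a form of Peierls' argument. Producing a spanning surface by
excluding dual paths goes back to~\cite{ACCFR83}; see also~\cite{GH10}. The character
expansion in Proposition~\ref{prop:conf} is classical~\cite{W71}, and a version of it
is used in~\cite{F24}.

\subsection{Definitions and Notation}

Fix integers $q\geq2$ and $i\geq 0$. Let $X$ be a finite cell complex with oriented
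cells, and let $X^{[j]}$ be its set of $j$-cells. We regard chains
$\alpha\in C_j(X)$ and cochains $f\in C^j(X)$ as functions $X^{[j]}\to\Z_q$, paired
by $f(\alpha)=\sum_c f(c)\alpha(c)$. The boundary and coboundary are related by
$\delta f(\tau)=f(\partial\tau)$. For a chain or cochain, $|\cdot|$ denotes the size
of its support. Given $\beta_2,\beta_1\geq0$, put
\[
 k_j=e^{\beta_j}-1,\qquad p_j=1-e^{-\beta_j}=\frac{k_j}{1+k_j},\qquad
 t=\frac{k_1}{k_1+q}.
\]

\begin{definition}[Potts lattice Higgs model]
The measure $\mu_X$ on $C^i(X)$ is given by
\begin{equation}\label{eq:mu}
 \mu_X(f)\propto
 \prod_{\sigma\in X^{[i+1]}}\bigl(1+k_2\one[\delta f(\sigma)=0]\bigr)
 \prod_{\epsilon\in X^{[i]}}\bigl(1+k_1\one[f(\epsilon)=0]\bigr).
\end{equation}
The Wilson variable of $\alpha\in C_i(X)$ is
$W_\alpha(f)=\exp\bigl(2\pi\sqrt{-1}\,f(\alpha)/q\bigr)$.
\end{definition}

\begin{definition}[CPP]
A configuration is a pair $P=(P_2,P_1)$ with $P_2\subseteq X^{[i+1]}$ and
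$P_1\subseteq X^{[i]}$. Its cells are \emph{open}, and the other cells of these two
dimensions are \emph{closed}. Let $H(P)$ be the group of $f\in C^i(X)$ with
$\delta f=0$ on $P_2$ and $f=0$ on $P_1$. The CPP is the measure
\[
 \rho_X(P)\propto k_2^{|P_2|}k_1^{|P_1|}\,|H(P)|.
\]
For $\alpha\in C_i(X)$, let $V_\alpha$ be the event that $\alpha=\partial\tau+\xi$
for some chains $\tau$ and $\xi$ supported on $P_2$ and $P_1$, respectively.
\end{definition}

In~\cite{EFS26}, $H(P)$ appears as a relative cohomology group and $V_\alpha$ as the
vanishing of a relative homology class. We do not need these interpretations.

Now let $i=1$ and $d\geq2$, and view $\Z^d$ as a cubical complex with the standard
orientations. Its $2$-cells are called \emph{plaquettes}. Let $\mu$ be the weak limit
of $\mu_{[-N,N]^d}$ as $N\to\infty$. Our estimates are uniform in $N$, so any
subsequential limit would serve equally well.

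\begin{definition}[Marcu--Fredenhagen ratio]
For even $n\geq2$, let $D_n$ be the sum of the plaquettes of
$[0,n]^2\times\{0\}^{d-2}$. Write the loop $\gamma_n=\partial D_n$ as
$\gamma_n'+\gamma_n''$, where the paths $\gamma_n'$ and $\gamma_n''$ lie in
$\{x_2\geq n/2\}$ and $\{x_2\leq n/2\}$, respectively. Then
\[
 R(\beta_2,\beta_1,n)=
 \frac{\E_\mu(W_{\gamma_n'})\,\E_\mu(W_{\gamma_n''})}{\E_\mu(W_{\gamma_n})}.
\]
\end{definition}

\subsection{Main Results}

The first statement combines Theorems~5 and~7 of~\cite{EFS26}.

\begin{theorem}\label{thm:coupling}
For any finite cell complex $X$, the probability measure
\[
 \kappa(f,P)\propto k_2^{|P_2|}k_1^{|P_1|}\,\one[f\in H(P)]
\]
has marginals $\mu_X$ and $\rho_X$, and the following hold.
\begin{itemize}
\item Given $f$, the cells are independent. An $(i+1)$-cell on which $\delta f$
vanishes is open with probability $p_2$, an $i$-cell on which $f$ vanishes is open
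with probability $p_1$, and the remaining cells are closed.
\item Given $P$, the cochain $f$ is uniform on $H(P)$.
\item For every $\alpha\in C_i(X)$ we have
$\E_\kappa(W_\alpha\mid P)=\one[P\in V_\alpha]$. In particular,
$\E_{\mu_X}(W_\alpha)=\rho_X(V_\alpha)$.
\end{itemize}
\end{theorem}

The main theorem is a quantitative form of Theorem~10 of~\cite{EFS26}.

\begin{theorem}\label{thm:main}
Let $q\geq2$, $d\geq 2$, $i=1$, and $\beta_2,\beta_1\geq0$. Set $K=(2d)^4$.
\begin{enumerate}
\item If $d\geq3$ and $\beta_2\geq\log(1+2Kq)$, then
$0\leq R(\beta_2,\beta_1,n)\leq(2ed\beta_1)^{2n}$ for all $n$. Hence
\[
 \lim_{n\to\infty}R(\beta_2,\beta_1,n)=0
 \qquad\text{whenever }\beta_1<\frac1{2ed}.
\]
\item If $\beta_2<\log\bigl(1+\frac1{6K}\bigr)$ and $\beta_1>0$, then
$R(\beta_2,\beta_1,n)\geq e^{-2}$ for all large $n$.
\item If $\beta_1\geq\log(1+6Kq)$, then $R(\beta_2,\beta_1,n)\geq e^{-2}$ for all $n$.
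\end{enumerate}
\end{theorem}

Each threshold is independent of the other coupling constant. We have written out two
conditions that are implicit in~\cite{EFS26}. Part~(2) needs $\beta_1>0$, since
otherwise the numerator of $R$ vanishes (see Proposition~\ref{prop:free}). The
condition $d\geq3$ in part~(1) is a hypothesis of the perimeter
law~\cite[Theorem~7]{DS25} from which~\cite{EFS26} deduces that part; in the plane,
pure gauge theory has an area law for every $\beta_2$.

Section~\ref{sec:tools} contains the deletion inequality and a counting bound.
Theorem~\ref{thm:coupling} is proven in Section~\ref{sec:coupling}, and
Theorem~\ref{thm:main} in Section~\ref{sec:ratio}.

\section{Combinatorial Terminology and Techniques}\label{sec:tools}

\subsection{The Deletion Inequality}

\begin{lemma}\label{lem:delete}
Let $M$ be a non-negative function on the subsets of a finite set, and let $\eta>0$.
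Let $\mathcal G$ and $\mathcal B$ be families of subsets, with
$\varnothing\notin\mathcal B$. Suppose that every $U\notin\mathcal G$ contains some
$S\in\mathcal B$ with $M(U)\leq\eta^{|S|}M(U\setminus S)$. Then
\[
 \sum_U M(U)\leq
 \exp\Bigl(\sum_{S\in\mathcal B}\eta^{|S|}\Bigr)\sum_{G\in\mathcal G}M(G).
\]
\end{lemma}

\begin{proof}
Starting from $U$, remove such sets $S$ one at a time until the remainder $G$ lies in
$\mathcal G$. The removed sets are disjoint and form a family
$\mathcal S\subseteq\mathcal B$ with $M(U)\leq M(G)\prod_{S\in\mathcal S}\eta^{|S|}$.
The pair $(G,\mathcal S)$ determines $U$. Summing over all pairs gives
\[
 \sum_UM(U)\leq\prod_{S\in\mathcal B}\bigl(1+\eta^{|S|}\bigr)\sum_{G\in\mathcal G}M(G),
\]
and we finish with $1+x\leq e^x$.
\end{proof}

\subsection{Connected Sets of Cells}

The \emph{distance} between two cells of $\Z^d$ is the $\ell^1$ distance between
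their centers. A cell is at distance $1/2$ from each of its faces of codimension one.
Two cells of the same dimension are \emph{adjacent} if their distance is $1$. This
includes two edges of a plaquette, two plaquettes sharing an edge, and two plaquettes
of a $3$-cell. \emph{Connected} sets of cells and their \emph{components} refer to
this relation. In a connected set of $m$ cells, all distances are at most $m-1$.

\begin{lemma}\label{lem:count}
A given cell belongs to at most $K^{m-1}$ connected sets of $m$ cells.
\end{lemma}

\begin{proof}
Adjacent centers differ by two half-steps along the axes, so a cell has at most
$(2d)^2$ neighbors. Walking around a spanning tree exhibits each set in question as
the range of a walk of $2(m-1)$ steps from the given cell.
\end{proof}

\section{The Coupling and Wilson Expectations}\label{sec:coupling}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:coupling}}]
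Summing the weight of $(f,P)$ over $P$ gives the expansion of the
product~\eqref{eq:mu}, and summing it over $f$ gives the weight of $\rho_X$. For fixed
$P$, the weight is constant on $H(P)$ and zero elsewhere. For fixed $f$, it is a
product over cells, in which a cell has odds $k_2$ or $k_1$ of being open if
$\delta f$ or $f$ vanishes there, and odds $0$ otherwise. This proves everything but
the last item.

Let $B(P)$ be the group of chains $\partial\tau+\xi$ with $\supp\tau\subseteq P_2$ and
$\supp\xi\subseteq P_1$. Then $H(P)$ consists of the cochains that vanish on $B(P)$.
So the maps $\alpha\mapsto W_\alpha(f)$ with $f\in H(P)$ are exactly the characters of
$C_i(X)/B(P)$. Characters separate points, so $W_\alpha$ is identically $1$ on $H(P)$
if and only if $\alpha\in B(P)$, that is, $P\in V_\alpha$. Otherwise $W_\alpha$ is a
non-trivial character of $H(P)$, and its average is $0$.
\end{proof}

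We record one more property. Opening a closed cell $c$ replaces $H(P)$ by the kernel
of a homomorphism $H(P)\to\Z_q$, which has index at most $q$. Therefore
\begin{equation}\label{eq:open}
 \rho_X(P\text{ with $c$ added to }P_j)\geq\frac{k_j}{q}\,\rho_X(P).
\end{equation}
In particular, given all other cells, an $i$-cell is open with probability at least
$t$, so
\begin{equation}\label{eq:positive}
 \rho_X(V_\alpha)\geq\rho_X(\supp\alpha\subseteq P_1)\geq t^{|\alpha|}.
\end{equation}

\section{Phase Transition of the Marcu--Fredenhagen Ratio}\label{sec:ratio}

Fix $i=1$, an even $n\geq 2$, and $X=[-N,N]^d$ with $N\geq n$. We drop the subscript
$n$ from $D_n,\gamma_n,\gamma_n',\gamma_n''$ and write
$w(\alpha)=\E_{\mu_X}(W_\alpha)=\rho_X(V_\alpha)$. We begin with the free phase.

\begin{prop}\label{prop:free}
Both $w(\gamma')$ and $w(\gamma'')$ are at most $(2dp_1)^n$. If $d\geq3$ and
$k_2\geq2Kq$, then $w(\gamma)\geq e^{-2n}$.
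\end{prop}

\begin{proof}
On $V_{\gamma'}$, some chain $\xi$ supported on $P_1$ has
$\partial\xi=\partial\gamma'$. The coefficients of $\partial\xi$ sum to zero over each
cluster of the graph $(X^{[0]},P_1)$, so the two endpoints of $\gamma'$ lie in the
same cluster. They are at distance $n$. Hence one of the at most $(2d)^n$
self-avoiding $n$-step paths from the first endpoint is open. Given $f$, each such
path is open with probability at most $p_1^n$. This bounds $w(\gamma')$, and the same
argument bounds $w(\gamma'')$.

For the second claim, consider the cube $Q=[0,n]^3\times\{0\}^{d-3}$, whose floor is
$D$. A \emph{leak} is a connected set of plaquettes of $Q$ containing a plaquette of
the floor and a plaquette of one of the other five faces.

We first show that $V_\gamma$ occurs if no leak is entirely closed. Orient the unit
cubes of $Q$ alike, so that a floor plaquette has coefficient $-1$ in the boundary of
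the cube above it. Let $C$ be the sum of the unit cubes that can be reached by
entering $Q$ through a closed floor plaquette and then passing from cube to cube
through closed plaquettes. The chain $D+\partial C$ has boundary $\gamma$. It vanishes
on every closed plaquette $\sigma$ of $Q$, for the following reasons.
\begin{itemize}
\item If $\sigma$ is in the floor, the cube above it is in $C$, and the coefficient is
$1-1=0$.
\item If $\sigma$ is interior to $Q$, then both or neither of its two cubes are in $C$.
\item If $\sigma$ is in another face, its cube is not in $C$. Otherwise $\sigma$ and
the plaquettes crossed on the way to that cube would form a closed leak.
\end{itemize}
Thus $D+\partial C$ is supported on $P_2$, and $V_\gamma$ occurs.

A leak of size $m$ contains a floor plaquette within distance $m-1$ of a plaquette of
another face. There are at most $4nm$ such floor plaquettes. Indeed, for $m\leq n$
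they lie in the $m$ rows nearest to one of the four walls, and for $m>n$ the whole
floor has only $n^2$ plaquettes. By Lemma~\ref{lem:count}, there are at most
$4nmK^{m-1}\leq nmK^m$ leaks of size $m$.

Let $M(U)$ be the probability that the set of closed plaquettes equals $U$.
By~\eqref{eq:open}, $M(U)\leq(2K)^{-|S|}M(U\setminus S)$ for all $S\subseteq U$. Apply
Lemma~\ref{lem:delete} with $\eta=1/(2K)$, taking $\mathcal B$ to be the leaks and
$\mathcal G$ the sets containing no leak. This gives
\[
 1\leq\exp\Bigl(n\sum_{m\geq1}m2^{-m}\Bigr)\rho_X(V_\gamma)=e^{2n}w(\gamma).\qedhere
\]
\end{proof}

The other two phases follow from the next lemma. For a set $A$ of edges or of
plaquettes, let $E(A)$ be the set of edges contained in some cell of $A$. In the first
case $E(A)=A$.

\begin{lemma}[Switching]\label{lem:switch}
Let $\Omega$ be $X^{[1]}$ or $X^{[2]}$. For $\alpha\in C_1(X)$ and
$A\subseteq\Omega$, let $z_\alpha(A)\geq0$ be numbers with $z_\alpha(\varnothing)=1$
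such that
\begin{enumerate}
\item[(a)] $z_\alpha(A\cup B)=z_\alpha(A)z_\alpha(B)$ if no cell of $A$ is equal or
adjacent to a cell of $B$;
\item[(b)] $z_\alpha(A)$ depends on $\alpha$ only through its restriction to $E(A)$;
\item[(c)] $z_0(A)$ and $z_\gamma(A)$ are at most $(6K)^{-|A|}$.
\end{enumerate}
Then the sums $Z_\alpha=\sum_{A}z_\alpha(A)$ satisfy
$Z_\gamma Z_0\leq e^2Z_{\gamma'}Z_{\gamma''}$.
\end{lemma}

\begin{proof}
For $U\subseteq\Omega$, set
\[
 M(U)=\sum_{A\cup B=U}z_\gamma(A)z_0(B),\qquad
 M'(U)=\sum_{A\cup B=U}z_{\gamma'}(A)z_{\gamma''}(B),
\]
where the sums run over the $3^{|U|}$ ordered pairs with union $U$. Then
$\sum_UM(U)=Z_\gamma Z_0$ and $\sum_UM'(U)=Z_{\gamma'}Z_{\gamma''}$. By~(a), both $M$
and $M'$ factor over the components of $U$. By~(c),
$M(S)\leq3^{|S|}(6K)^{-|S|}$ for every $S$. Hence
\begin{equation}\label{eq:component}
 M(U)\leq(2K)^{-|S|}M(U\setminus S)\qquad\text{for each component $S$ of $U$.}
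\end{equation}

Call a connected set $S\subseteq\Omega$ a \emph{bridge} if $E(S)$ contains an edge of
$\gamma'$ and an edge of $\gamma''$. If $E(S)$ contains no edge of $\gamma''$, then (b)
gives $(z_\gamma,z_0)=(z_{\gamma'},z_{\gamma''})$ on subsets of $S$. If it contains no
edge of $\gamma'$, then $(z_\gamma,z_0)=(z_{\gamma''},z_{\gamma'})$ on subsets of $S$.
In both cases $M(S)=M'(S)$, in the second by exchanging $A$ and $B$. So $M=M'$ on the
family $\mathcal G$ of sets none of whose components is a bridge.

If $S$ is a bridge of size $m$, then $E(S)$ contains an edge of $\gamma'$ within
distance $m$ of an edge of $\gamma''$. There are at most $4m$ such edges. Indeed, for
$m\leq n/2$ they are among the first $m$ and last $m$ edges of $\gamma'$, and otherwise
$|\gamma'|=2n<4m$. An edge lies in at most $2d$ cells of $\Omega$. By
Lemma~\ref{lem:count}, there are at most $8dmK^{m-1}\leq mK^m$ bridges of size $m$.

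By~\eqref{eq:component}, Lemma~\ref{lem:delete} applies with $\eta=1/(2K)$ and
$\mathcal B$ the bridges. Since $M'\geq0$,
\[
 Z_\gamma Z_0\leq\exp\Bigl(\sum_{m\geq1}m2^{-m}\Bigr)\sum_{G\in\mathcal G}M(G)
 =e^2\sum_{G\in\mathcal G}M'(G)\leq e^2Z_{\gamma'}Z_{\gamma''}.\qedhere
\]
\end{proof}

In the Higgs phase we sum out $P_2$ and apply the lemma to the closed edges.

\begin{prop}\label{prop:higgs}
If $k_1\geq6Kq$, then $w(\gamma)\leq e^2w(\gamma')w(\gamma'')$.
\end{prop}

\begin{proof}
For $A\subseteq X^{[1]}$, put
\[
 z_\alpha(A)=k_1^{-|A|}\sum_{f:\,\supp f\subseteq A}W_\alpha(f)\,e^{-\beta_2|\delta f|}.
\]
Summing $\kappa$ over $P_2$ shows that, for a constant $c>0$ independent of $\alpha$
and $A$,
\[
 c\,z_\alpha(A)=\E_\kappa\bigl(W_\alpha\one[P_1=X^{[1]}\setminus A]\bigr)
 =\rho_X\bigl(V_\alpha\cap\{P_1=X^{[1]}\setminus A\}\bigr).
\]
The second equality is Theorem~\ref{thm:coupling}. Thus $z_\alpha(A)\geq0$ and
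$w(\alpha)=Z_\alpha/Z_0$.

If $A$ and $B$ are as in~(a), then no plaquette has an edge in each of them. A cochain
supported on $A\cup B$ therefore splits uniquely as $f_A+f_B$, with supports in $A$
and $B$, and $|\delta(f_A+f_B)|=|\delta f_A|+|\delta f_B|$. This gives~(a).
Property~(b) is immediate, and~(c) follows from $z_\alpha(A)\leq(q/k_1)^{|A|}$. Now
apply Lemma~\ref{lem:switch} and divide by $Z_0^2$.
\end{proof}

For the confinement phase we need to know that it takes many plaquettes to shorten
$\gamma$.

\begin{lemma}\label{lem:iso}
Every $\tau\in C_2(X)$ satisfies $|\gamma+\partial\tau|\geq|\gamma|-4|\tau|/n$.
\end{lemma}

\begin{proof}
Send each edge or plaquette parallel to the plane of $D$ to its projection onto that
plane, and all other edges and plaquettes to $0$. The resulting linear map commutes
with $\partial$, fixes $\gamma$, and does not increase $|\cdot|$. We may therefore
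assume that $\tau$ lies in the plane.

Of the $n$ rows of $D$, at most $|\tau|/n$ are contained in $\supp\tau$. Extend any
other row to an infinite strip. On this strip $D+\tau$ is finitely supported and not
identically zero. The left edge of its first non-zero square and the right edge of its
last both belong to the support of $\partial(D+\tau)=\gamma+\partial\tau$. This gives
at least $2(n-|\tau|/n)$ vertical edges. The columns give as many horizontal edges,
and $|\gamma|=4n$.
\end{proof}

We now sum out $P_1$ and apply Lemma~\ref{lem:switch} to the open plaquettes.

\begin{prop}\label{prop:conf}
If $\beta_1>0$ and $k_2t^{-4/n}\leq1/(6K)$, then
$w(\gamma)\leq e^2w(\gamma')w(\gamma'')$.
\end{prop}

\begin{proof}
Let $\E_0$ be the expectation for the model with the same $\beta_1$ and with
$\beta_2=0$. Its spins are independent: each is set to $0$ with probability
$t\in(0,1)$ and is otherwise uniform on $\Z_q$. Hence $\E_0(W_\alpha)=t^{|\alpha|}$.
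For $A\subseteq X^{[2]}$, orthogonality of characters gives
\[
 \one[\delta f=0\text{ on }A]
 =q^{-|A|}\sum_{\tau:\,\supp\tau\subseteq A}W_{\partial\tau}(f).
\]
Expanding the product over plaquettes, we find
\[
 \E_0\Bigl(W_\alpha\prod_\sigma\bigl(1+k_2\one[\delta f(\sigma)=0]\bigr)\Bigr)
 =t^{|\alpha|}\sum_{A\subseteq X^{[2]}}z_\alpha(A),
\]
where
\[
 z_\alpha(A)=\Bigl(\frac{k_2}{q}\Bigr)^{|A|}
 \sum_{\tau:\,\supp\tau\subseteq A}t^{|\alpha+\partial\tau|-|\alpha|}\geq0.
\]
By~\eqref{eq:mu}, it follows that $w(\alpha)=t^{|\alpha|}Z_\alpha/Z_0$.

The exponent $|\alpha+\partial\tau|-|\alpha|$ is a sum of contributions from single
edges, and only edges of $E(A)$ contribute. This gives~(b). It also gives~(a), because
$E(A)$ and $E(B)$ are disjoint in that situation. The exponent is non-negative for
$\alpha=0$, and at least $-4|A|/n$ for $\alpha=\gamma$ by Lemma~\ref{lem:iso}. There
are $q^{|A|}$ choices of $\tau$, so $z_0(A)$ and $z_\gamma(A)$ are at most
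$(k_2t^{-4/n})^{|A|}$, which gives~(c). Now apply Lemma~\ref{lem:switch}, multiply by
$t^{|\gamma|}/Z_0^2$, and use $|\gamma|=|\gamma'|+|\gamma''|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Each Wilson variable depends on finitely many spins, so the bounds above pass to the
limit $N\to\infty$. The denominator of $R$ is positive: it is at least $e^{-2n}$ in
part~(1) by Proposition~\ref{prop:free}, and at least $t^{4n}$ in parts~(2) and~(3)
by~\eqref{eq:positive}.

In part~(1), Proposition~\ref{prop:free} and $p_1\leq\beta_1$ give
\[
 0\leq R(\beta_2,\beta_1,n)\leq e^{2n}(2dp_1)^{2n}\leq(2ed\beta_1)^{2n}.
\]
In part~(2) we have $k_2<1/(6K)$ and $t^{-4/n}\to1$, so Proposition~\ref{prop:conf}
applies for all large $n$. Part~(3) is Proposition~\ref{prop:higgs}.
\end{proof}

\begin{thebibliography}{ACCFR83}

\bibitem[AC22]{AC22}
A.~Adhikari and S.~Cao.
Correlation decay for finite lattice gauge theories at weak coupling.
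arXiv:2202.10375, 2022.

\bibitem[ACCFR83]{ACCFR83}
M.~Aizenman, J.~T. Chayes, L.~Chayes, J.~Fr\"ohlich, and L.~Russo.
On a sharp transition from area law to perimeter law in a system of random surfaces.
\emph{Comm. Math. Phys.}, 92:19--69, 1983.

\bibitem[B93]{B93}
J.~van den Berg.
A uniqueness condition for Gibbs measures, with application to the 2-dimensional
Ising antiferromagnet.
\emph{Comm. Math. Phys.}, 152:161--166, 1993.

\bibitem[BS94]{BS94}
J.~van den Berg and J.~E. Steif.
Percolation and the hard-core lattice gas model.
\emph{Stochastic Process. Appl.}, 49:179--197, 1994.

\bibitem[DS25]{DS25}
P.~Duncan and B.~Schweinhart.
Topological phases in the plaquette random-cluster model and Potts lattice gauge theory.
\emph{Comm. Math. Phys.}, 406:145, 2025.

\bibitem[EFS26]{EFS26}
S.~Eldridge, M.~P. Forsstr\"om, and B.~Schweinhart.
A cellular representation of the Potts lattice Higgs model.
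arXiv:2602.22199, 2026.

\bibitem[ES88]{ES88}
R.~G. Edwards and A.~D. Sokal.
Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and
Monte Carlo algorithm.
\emph{Phys. Rev. D}, 38:2009--2012, 1988.

\bibitem[F24]{F24}
M.~P. Forsstr\"om.
The phase transition of the Marcu--Fredenhagen ratio in the abelian lattice Higgs model.
\emph{Electron. J. Probab.}, 29, no.~120, 1--36, 2024.

\bibitem[F26]{F26}
M.~P. Forsstr\"om.
Phase transitions in the charged compact abelian lattice Higgs model.
arXiv:2602.21679, 2026.

\bibitem[FK72]{FK72}
C.~M. Fortuin and P.~W. Kasteleyn.
On the random-cluster model: I. Introduction and relation to other models.
\emph{Physica}, 57:536--564, 1972.

\bibitem[FM83]{FM83}
K.~Fredenhagen and M.~Marcu.
Charged states in $\Z_2$ gauge theories.
\emph{Comm. Math. Phys.}, 92:81--119, 1983.

\bibitem[FS79]{FS79}
E.~Fradkin and S.~H. Shenker.
Phase diagrams of lattice gauge theories with Higgs fields.
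\emph{Phys. Rev. D}, 19:3682--3697, 1979.

\bibitem[GH10]{GH10}
G.~R. Grimmett and A.~E. Holroyd.
Plaquettes, spheres, and entanglement.
\emph{Electron. J. Probab.}, 15:1415--1428, 2010.

\bibitem[HS16]{HS16}
Y.~Hiraoka and T.~Shirai.
Tutte polynomials and random-cluster models in Bernoulli cell complexes.
\emph{RIMS K\^oky\^uroku Bessatsu}, B59:289--304, 2016.

\bibitem[W71]{W71}
F.~J. Wegner.
Duality in generalized Ising models and phase transitions without local order parameters.
\emph{J. Math. Phys.}, 12:2259--2272, 1971.

\end{thebibliography}

\end{document}
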